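# Non-meagre unions of curves: at most two values for Banach spaces, infinitely many for convex sets

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An *arc* is a continuous injection from a nondegenerate compact interval, or its image. A $C^k$ arc has an injective $C^k$ parametrization, whose derivative may vanish. For a class $\mathcal C$ of subsets of a space $X$, let $u(\mathcal C)$ be the least number of members of $\mathcal C$ whose union is not meagre in $X$. Let $\rho(X)$ be this number for the rectifiable arcs in $X$. If $X$ is a closed convex subset of a separable Banach space and has more than one point, then every point of $X$ lies on a segment in $X$, so $\rho(X)\le\operatorname{non}(\mathcal M)$.

### Previous results

Steprāns [S1] proved that $\rho$ can take two different values. Consistently,
$$\rho(\mathbb R^3)=\aleph_1<\rho(\ell^2)=\operatorname{non}(\mathcal M)=\aleph_2 .$$
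I know of no later improvement. He asked whether the plane can replace $\mathbb R^3$, whether $\rho(\mathbb R^d)$ can depend on $d$, and whether the arcs can be nicely embedded or differentiable.

His motivation was a question of Komjáth: if every set of size $\aleph_1$ is null, must every union of $\aleph_1$ lines in the plane be null? Both this question and its category analogue were left open in [S1]. Towards the measure question, Shelah and Steprāns [SS] separated the uniformities of Lebesgue and Hausdorff measure, and Steprāns [S2] obtained a consistent counterexample for planes in $\mathbb R^3$.

Two related results concern other invariants. Goto [G] recently proved that the uniformity and covering numbers of $s$-dimensional Hausdorff measure on $2^\omega$ do not depend on $s\in(0,1)$. Kellner and Shelah [KS] forced infinitely many slalom invariants to be different.

### New results

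**Theorem A (ZFC).**

1. There is a cardinal $\theta$ such that, for all integers $d\ge2$ and $k\ge1$, each of the following classes in $\mathbb R^d$ has $u=\theta$: the $C^k$ arcs, the rectifiable arcs, and the sets of packing dimension less than $d$.
2. $\rho(X)=\operatorname{non}(\mathcal M)$ for every infinite-dimensional separable Banach space $X$.
3. In $\mathbb R^d$, $d\ge2$, both the lines and the differentiable arcs with nowhere vanishing derivative have $u=\operatorname{non}(\mathcal M)$.

Thus $\rho$ takes at most two values on separable Banach spaces of dimension at least 2. On compact convex sets it can take infinitely many prescribed values.

**Theorem B.** There are explicitly defined compact convex sets $X_j\subseteq\ell^2$, $j\in\omega$, with the following property. Assume CH, and let $\kappa_j$ be infinite cardinals with $\kappa_j^{\aleph_0}=\kappa_j$. Then in a cardinal-preserving forcing extension:

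1. $\rho(X_j)=\kappa_j$, and $X_j$ is the union of $\kappa_j$ many $C^\infty$ arcs, for every $j$;
2. every $\mathbb R^d$, $d\ge2$, is the union of $\aleph_1$ unknotted $C^\infty$ arcs.

In this extension $\rho(\ell^2)=\operatorname{non}(\mathcal M)\ge\sup_j\kappa_j$.

Here *unknotted* means that an ambient isotopy carries the arc onto a segment.

These theorems answer all five questions in §8 of the arXiv version of [S1].

- Questions 8.1 and 8.2, on the plane, have positive answers.
- Question 8.3, on separating two finite dimensions (both at least 2), has a negative answer.
- Question 8.4, which I read as asking for unknotted arcs, has a positive answer.
- Question 8.5, on differentiable curves, has a positive answer, even for $C^\infty$ arcs, if the derivative may vanish. It has a negative answer otherwise.

Theorem A(3) answers the category version of Komjáth's question positively. The measure version has the opposite answer. This is a short deduction from known theorems, which I have not seen recorded.

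**Theorem C.** The least number of lines in the plane with non-null union equals the least size of a set of reals of positive Hausdorff dimension. It is consistent that this number is $\aleph_1$ while every set of size $\aleph_1$ is null.

Throughout, $\dim$ denotes upper box dimension. For $Z\subseteq2^\omega$ this is $\limsup_l l^{-1}\log_2|\{x{\restriction}l:x\in Z\}|$. A set of packing dimension less than $d$ is a countable union of bounded sets with $\dim<d$. The letter $C$ denotes constants that may change from line to line. "Almost all $n$" means all but finitely many $n$.

## 2. Proof of Theorem A(2) and A(3)

We use Bartoszyński's theorem [B, Theorem 5.9]: given fewer than $\operatorname{non}(\mathcal M)$ functions in $\omega^\omega$, there is a function that differs from each of them at almost all arguments.

**Lemma 1.** Let $(V_n)$ list a base of nonempty open sets of $X$, each infinitely often. Let $U_{n,i}\subseteq V_n$, $i\in\omega$, be nonempty open sets, and let $h(n)$ be positive integers. Suppose each $\Gamma\in\mathcal C$ meets, for almost all $n$, at most $h(n)$ of the sets $U_{n,i}$. Then any fewer than $\operatorname{non}(\mathcal M)$ members of $\mathcal C$ have meagre union.

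*Proof.* Partition $\omega$ into intervals $J_n$ of size $h(n)$, and reindex the sets as $U_{n,\sigma}$, $\sigma\in\omega^{J_n}$. For each given $\Gamma$, choose $f_\Gamma\in\omega^\omega$ which, for almost all $n$, agrees somewhere on $J_n$ with every $\sigma$ such that $U_{n,\sigma}$ meets $\Gamma$. Let $f$ be eventually different from all the $f_\Gamma$. Then $\limsup_n U_{n,f\restriction J_n}$ is a dense $G_\delta$ that misses every given $\Gamma$. ∎

The upper bounds in A(2) and A(3) hold because every point lies on a member of the class. We prove the lower bounds.

**Proof of A(2).** By Riesz's lemma, $V_n$ contains infinitely many balls $U_{n,i}$ at mutual distance at least some $\varepsilon_n>0$. An arc of length at most $n$ meets at most $1+n/\varepsilon_n$ of them. Apply Lemma 1. ∎

**Proof of A(3).** First consider sets on which the last coordinate is a Lipschitz function of the others. Choose a ball $B(p,2\varepsilon)\subseteq V_n$ and put
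$$U_{n,i}=B(p+\varepsilon2^{-i}e_d,\ r_i),\qquad r_i=\frac{\varepsilon2^{-i}}{4n+4}.$$
If $i<j$, points of $U_{n,i}$ and $U_{n,j}$ differ by more than $2nr_i$ in the last coordinate. Their projections to the other coordinates are at distance less than $2r_i$. So an $n$-Lipschitz graph meets at most one $U_{n,i}$. By Lemma 1, fewer than $\operatorname{non}(\mathcal M)$ such graphs have meagre union. The same holds for each of the $d$ coordinates.

Every line is a graph of one of these $d$ kinds. Now let $\gamma$ be differentiable with $\gamma'\neq0$ everywhere. Let $D_{i,m}$ be the set of $t$ such that
$$|\gamma_i(t')-\gamma_i(t)|\ge|t'-t|/m,\qquad \|\gamma(t')-\gamma(t)\|\le m|t'-t|$$
whenever $|t'-t|\le1/m$. These sets cover the domain. If $J$ is an interval of length $1/m$, then on $\gamma[D_{i,m}\cap J]$ every other coordinate is a Lipschitz function of the $i$-th. So $\gamma$ is covered by countably many graphs as above. ∎

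## 3. Smooth arcs through small sets

A subset of $\mathbb R^d$ with $\dim<1$ lies on a rectifiable path; see [BH, Lemma 3.1]. We need an injective smooth path. The first step below is the random projection argument of Hunt and Kaloshin [HK].

**Lemma 2.** Let $k\ge1$ and $\eta=1/(4k+12)$. Let $K$ be a compact subset of a real Banach space with $|K|\ge2$ and $\dim K<\eta$. Then $K$ lies on a $C^k$ arc, contained in the closed convex hull of $K$, on which some bounded linear functional is injective. If $\dim K=0$, the arc can be taken $C^\infty$.

*Proof.* **Step 1: a functional with Hölder inverse.** Choose $2^{-l}$-nets $F_l\subseteq K$ with $|F_l|\le C2^{\eta l}$. List the nonzero differences of points of $F_0$, then of $F_1$, and so on, as $w_1,w_2,\dots$. Those coming from $F_l$ have index at most $C2^{2\eta l}$. Choose norm-one functionals $\psi_m$ with $\psi_m(w_m)=\|w_m\|$, and put
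$$L=\sum_m t_m m^{-2}\psi_m,$$
where the $t_m$ are independent and uniform in $[-1,1]$. Then $\|L\|\le2$.

Suppose $w_m$ comes from $F_l$ and $\|w_m\|\ge2^{-l/2}$. Conditioning on all the variables except $t_m$ gives
$$\Pr\big(|Lw_m|\le5\cdot2^{-l}\big)\le5m^22^{-l/2}.$$
For fixed $l$ these probabilities sum to at most $C2^{(6\eta-1/2)l}$, which is summable in $l$. By Borel–Cantelli, we may fix $L$ for which only finitely many of these events occur.

Approximating by points of $F_l$, we see that for all large $l$ and all $x,y\in K$,
$$\|x-y\|\ge3\cdot2^{-l/2}\quad\Longrightarrow\quad|L(x-y)|\ge2^{-l}.$$
So $L$ is injective on $K$, and its inverse $z:E\to K$, where $E=L[K]$, is $\frac12$-Hölder.

**Step 2: filling the gaps.** We have $\dim E<\eta$, so $E$ is null. List its bounded complementary intervals as $(a_i,b_i)$, $i\ge1$, with nonincreasing lengths $\lambda_i$. The list may be finite. The points $a_1,\dots,a_i$ are $\lambda_i$-separated, so $\lambda_i\le Ci^{-1/\eta}$. Hence $v_i=z(b_i)-z(a_i)$ satisfies $\|v_i\|\le Ci^{-2k-6}$.

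For $x\in E$ we have
$$z(x)=z(\min E)+\sum_{b_i\le x}v_i.\tag{1}$$
Indeed, deleting the first $m$ gaps from $[\min E,x]$ leaves at most $m+1$ intervals with endpoints in $E$, each of length at most $Cm^{1-1/\eta}$. The increments of $z$ across them have total norm at most $Cm^{1+(1-1/\eta)/2}$, which tends to 0.

Put $\tau_i=\sum_{a_j<a_i}j^{-2}$ and $T=\sum_i i^{-2}$, summing over the listed gaps. The intervals $T_i=(\tau_i,\tau_i+i^{-2})$ are disjoint and ordered like the gaps. Their union has full measure in $[0,T]$, so it is dense. Let $\varphi$ be a $C^\infty$ function that is $0$ on $(-\infty,0]$, is $1$ on $[1,\infty)$, and is strictly increasing in between. Define
$$\gamma(t)=z(\min E)+\sum_i\varphi\big(i^2(t-\tau_i)\big)v_i,\qquad t\in[0,T].$$
The $i$-th term has $C^k$ norm at most $Ci^{-6}$, so $\gamma$ is $C^k$. If $\dim K=0$, the estimates hold for every $k$ with the same $\gamma$.

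Since $Lv_i=\lambda_i>0$, the function $L\circ\gamma$ is nondecreasing, and it is strictly increasing on each $T_i$. Hence it is strictly increasing. On $T_i$, the arc runs along the segment from $z(a_i)$ to $z(b_i)$, so the arc lies in the closed convex hull of $K$. Finally, (1) gives $\gamma\big(\sum_{b_i\le x}i^{-2}\big)=z(x)$ for every $x\in E$. ∎

In $\mathbb R^d$ such an arc is, in suitable linear coordinates, the graph of a continuous function $f$ on an interval. Extend $f$ continuously to $\mathbb R$. The isotopy $(x,y)\mapsto(x,y-tf(x))$ shows that the arc is unknotted.

## 4. Independence of the dimension

For $0<s<1$, let $\theta_s$ be the least number of sets $K\subseteq2^\omega$ with $\dim K\le s$ whose union is not meagre. These sets are nowhere dense, so $\theta_s$ is uncountable.

**Proposition 3.** The cardinal $\theta_s$ does not depend on $s$.

The proof uses the standard probabilistic construction of list-recoverable codes. The idea of changing packing dimension with combinatorial objects of this kind comes from Kolmogorov complexity extraction [FHPVW].

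*Proof.* Let $s,t\in(0,1)$. We show $\theta_t\le\theta_s$. Let $\mathcal K$ witness $\theta_s$. We may assume that it is closed under finite unions.

Choose an integer $R\ge2$ and $\delta>0$ with $sR/(R-1)<1-\delta$. Then choose integers $q\ge2R/t$ and $D\ge(q+2)/\delta$. Put
$$\Delta_j=[R^j,R^{j+1}),\qquad m_j=|\Delta_j|,\qquad L_j=qm_j .$$

**Step 1: hash functions.** There are maps $f_{j,i}:2^{L_j}\to2^{\Delta_j}$, $i<D$, with the following property.

> If $P\subseteq2^{\Delta_j}$ and $|P|\le2^{(1-\delta)m_j}$, then fewer than $2^{m_j}$ strings $\sigma$ satisfy $f_{j,i}(\sigma)\in P$ for all $i<D$.

To see this, choose all values independently and uniformly at random. For fixed $P$ and $\sigma$, the event has probability at most $2^{-\delta Dm_j}\le2^{-L_j-2}$. The probability that it occurs for at least $2^{m_j}$ strings is therefore at most $4^{-2^{m_j}}$. There are at most $2^{2^{m_j}}$ sets $P$, so suitable maps exist.

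**Step 2: the smaller sets.** For $K\in\mathcal K$ let $P_j(K)=\{x{\restriction}\Delta_j:x\in K\}$. By the choice of $R$ and $\delta$, there is $j_K$ such that $|P_j(K)|\le2^{(1-\delta)m_j}$ for $j\ge j_K$. For these $j$, the set
$$B_j(K)=\{\sigma\in2^{L_j}:f_{j,i}(\sigma)\in P_j(K)\text{ for all }i<D\}\cup\{0^{L_j}\}$$
has at most $2^{m_j}$ elements.

Given $l$, take the least $j\ge j_K$ with $L_j\ge l$, and put $T_K(l)=\{\sigma{\restriction}l:\sigma\in B_j(K)\}$. For large $l$ we have $m_j<Rl/q$. Thus $|T_K(l)|\le C2^{tl/2}$ for all $l$.

Let $Z_K$ be the set of $y\in2^\omega$ for which there are integers $0=a_0<a_1<\cdots$ with $a_{k+1}\ge a_k^2$ such that
$$y{\restriction}[a_k,l)\text{ extends to a member of }T_K(l)\quad\text{whenever }a_k<l\le a_{k+1}.$$
Suppose $a_k<l\le a_{k+1}$. If $k=0$, then $y{\restriction}l\in T_K(l)$. Otherwise $y{\restriction}l$ is determined by $a_{k-1}$, $a_k$, the string $y{\restriction}a_{k-1}$, a member of $T_K(a_k)$ and a member of $T_K(l)$. Since $a_{k-1}\le\sqrt l$, there are at most $C(l+1)^22^{\sqrt l}2^{tl}$ possibilities. So $\dim Z_K\le t$.

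**Step 3: their union is not meagre.** Let $G$ be comeagre. There are $\{0,1\}$-valued functions $w_n$, defined on disjoint finite intervals, such that every $y$ extending infinitely many $w_n$ lies in $G$ [B, Theorem 5.2]. Passing to a subsequence, assume $\operatorname{dom}w_n\subseteq[L_n,L_{J_n})$ for some $J_n>n$. Let $y_n\in2^\omega$ be $w_n$ extended by zeros, and put
$$v_{n,i}=\bigcup_{n\le j\le J_n}f_{j,i}(y_n{\restriction}L_j).$$
This is a finite partial function whose domain begins at $R^n$. Write $[v]$ for the set of $x\in2^\omega$ extending $v$.

For each $i$ and each infinite $E\subseteq\omega$, the set $\limsup_{n\in E}[v_{n,i}]$ is comeagre. So some member of $\mathcal K$ meets $[v_{n,i}]$ for infinitely many $n\in E$. Apply this successively for $i=0,\dots,D-1$, and take the union of the resulting members. We obtain $K\in\mathcal K$ and an infinite $E\subseteq[j_K,\infty)$ such that $K$ meets $[v_{n,i}]$ for all $n\in E$ and $i<D$.

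Let $n\in E$. Then $y_n{\restriction}L_j\in B_j(K)$ for $j_K\le j\le J_n$. For $j\ge n$ this follows from the choice of $K$, and for $j<n$ the string is zero. Hence $y_n{\restriction}l\in T_K(l)$ for all $l\le L_{J_n}$.

Start with $a_0=0$. Recursively choose increasing $n_k\in E$ with $L_{n_k}>a_k^2$, and put $a_{k+1}=L_{J_{n_k}}$. Let $y$ agree with $y_{n_k}$ on $[a_k,a_{k+1})$ for each $k$. Then $y\in Z_K$. Also $y$ extends every $w_{n_k}$, so $y\in G$. ∎

**Proof of Theorem A(1).** Let $\theta$ be the common value of the $\theta_s$. Let $\pi_d:2^\omega\to[0,1]^d$ read a sequence as $d$ interleaved binary expansions. It restricts to a homeomorphism between dense $G_\delta$ sets, so images and preimages of non-meagre sets are non-meagre. It maps the cylinders of length $dl$ onto the closed dyadic cubes of side $2^{-l}$. Hence
$$\dim\pi_d[Z]\le d\dim Z,\qquad \dim\pi_d^{-1}[K]\le(\dim K)/d .$$

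Consider fewer than $\theta$ sets of packing dimension less than $d$. Split each into countably many pieces, each lying in a lattice cube and having $\dim\le ds$ for some rational $s\in(0,1)$. For a fixed cube and a fixed $s$, the union of the corresponding pieces is meagre, since $\theta=\theta_s$. So the whole union is meagre.

Rectifiable arcs have $\dim\le1<d$, and $C^k$ arcs are rectifiable. Thus all three classes have $u\ge\theta$.

Conversely, take $s$ with $ds<1/(4k+12)$ and a family witnessing $\theta_s$. By Lemma 2, the closure of the $\pi_d$-image of each member lies on a $C^k$ arc. This gives $\theta$ many $C^k$ arcs with non-meagre union. ∎

## 5. Proof of Theorem B

We use a lim-inf creature forcing. The methods of halving and rapid reading follow Kellner and Shelah [KS]. The use of one halving parameter per level, with a norm that also controls the number of active coordinates, follows [FGKS]. Adding a generic sequence of well-separated open sets is Steprāns's idea [S1].

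The additional difficulty here is that a convex set must be covered efficiently at every scale, rather than at a sparse sequence of scales. This is handled in §5.5. We prove all the properties of the forcing that we use.

### 5.1 Parameters and spaces

By recursion on $n$, put
$$M_n=(n+1)\prod_{m<n}d_m^{\,m+1},\qquad H_n=2^{nM_n},\qquad R_n(0)=2 .$$
Given $R_n(k)$, put $l_n(k)=M_nR_n(k)^n$. Let $R_n(k+1)$ be the least integer with the following two properties.

**(R1)** $R_n(k+1)\ge R_n(k)+2^{M_n}l_n(k)$.

**(R2)** Every colouring, with at most $2^{l_n(k)^4}$ colours, of a product of at most $n$ sets of size at least $R_n(k+1)$ is constant on a product of subsets of size $R_n(k)$.

Such an integer exists by the finite product Ramsey theorem, which is an iterated pigeonhole argument. Let $d_n$ be the least power of 2 with $d_n\ge R_n(H_n)$. Then
$$\sum_{m<n}d_m\le M_n,\qquad M_n\le l_n(k)\le M_{n+1}\quad(k\le H_n).$$

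Fix a recursive partition of $\omega$ into infinite sets $A_j$, $j\in\omega$. Write $\ell^2=\bigoplus_n\mathbb R^{d_n}$ and define
$$X_j=\big\{x:\ x_n\in2^{-M_n}d_n^{-1/2}[0,1]^{d_n}\text{ for }n\in A_j,\ \ x_n=0\text{ for }n\notin A_j\big\}.$$
The $n$-th factor has diameter at most $2^{-M_n}$. So $X_j$ is compact and convex, and its topology is the product topology.

### 5.2 The forcing

Take disjoint sets $I_j$ of size $\kappa_j$, and put $A(\alpha)=A_j$ for $\alpha\in I_j$. A condition $p$ consists of:

- a countable set $\operatorname{supp}p\subseteq\bigcup_jI_j$;
- nonempty *sides* $c^p(\alpha,n)\subseteq d_n$, for $\alpha\in\operatorname{supp}p$ and $n\in A(\alpha)$;
- rationals $r_n^p\ge0$, for $n\in\omega$.

Call $\alpha$ *active at level $n$* if $c^p(\alpha,n)$ is defined and has at least two elements. Let $a_n^p$ be the set of such $\alpha$. Let $k_n^p$ be the largest $k\le H_n$ such that all active sides at level $n$ have size at least $R_n(k)$. Define
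$$\operatorname{nor}_n(p)=\min\Big\{\frac n{|a_n^p|+1},\ \frac{\log_2\max(1,k_n^p-r_n^p)}{M_n}\Big\}.$$
We require that $|a_n^p|\le n$ for all $n$, that each $\alpha\in\operatorname{supp}p$ is active at almost all $n\in A(\alpha)$, and that $\operatorname{nor}_n(p)\to\infty$.

Put $q\le p$ if $\operatorname{supp}q\supseteq\operatorname{supp}p$, each side of $p$ contains the corresponding side of $q$, and for almost all $m$,
$$a_m^q\supseteq a_m^p\quad\text{and}\quad r_m^q\ge r_m^p.\tag{2}$$
This is a preorder. Changing finitely many $r_m$ gives an equivalent condition. The empty support with all $r_m=0$ is a condition.

Any new $\alpha$ can be added to a support, with singleton sides at finitely many levels and full sides afterwards. Any finitely many sides can be made singletons. So the forcing adds generic functions $g_\alpha\in\prod_{n\in A(\alpha)}d_n$.

**The forcing is $\aleph_2$-cc.** By CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two with the same $r_n$ that are isomorphic by a bijection of supports fixing their intersection and respecting the $I_j$. Their union has the same $k_n$ and at most twice as many active coordinates at each level. After making the sides at finitely many levels singletons, it is a common extension.

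Put
$$\operatorname{box}_m(p)=\prod_{\alpha\in a_m^p}c^p(\alpha,m),\qquad \operatorname{pos}_n(p)=\prod_{m<n}\operatorname{box}_m(p).$$
Then $|\operatorname{pos}_n(p)|\le M_n$. For $\eta\in\operatorname{pos}_n(p)$, let $p\wedge\eta$ be obtained by fixing the sides below level $n$ according to $\eta$. These conditions are predense below $p$.

Let $\tau$ be a name for a ground model object. Say that $p$ *essentially decides* $\tau$ if, for some $n$, every $p\wedge\eta$ with $\eta\in\operatorname{pos}_n(p)$ decides $\tau$. Stronger conditions inherit this property. Also, $p$ has it if for some $n$ every $p\wedge\eta$, $\eta\in\operatorname{pos}_n(p)$, has it.

We use two operations on conditions.

**Shrinking.** Suppose $\operatorname{nor}_m(p)\ge1$ and $k_m^p=k+1$. To *shrink level $m$* is to replace its active sides by subsets of size $R_m(k)$. This preserves $a_m^p$ and lowers the norm by at most 1. So we may shrink infinitely many levels, once each. By (R2), shrinking can make any given colouring of $\operatorname{box}_m(p)$ with at most $2^{l_m(k)^4}$ colours constant. In particular, $2^{M_m^4}$ colours are always allowed.

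**Fusion.** Write $q\le_np$ if $q\le p$, (2) holds for all $m$, and $p,q$ have the same boxes and the same $r_m$ for $m<n$. This relation is transitive. Suppose $n_0<n_1<\cdots$, $p_{i+1}\le_{n_i}p_i$, and $\inf_{m\ge n_i}\operatorname{nor}_m(p_{i+1})\to\infty$. Take the union of the supports and the eventual value of each side and each $r_m$. The result $q$ is a condition with $q\le_{n_i}p_i$ for all $i$. Indeed, its norms on $[n_i,n_{i+1})$ are those of $p_{i+1}$, and active coordinates remain active along the sequence.

### 5.3 Properness and reading of names

**Lemma 4.** Let $\tau$ be a name for a ground model object. Suppose $N\ge2$ and $\operatorname{nor}_m(p)\ge N+1$ for $m\ge n$. Then some $q\le_np$ essentially decides $\tau$ and has $\operatorname{nor}_m(q)\ge N$ for $m\ge n$.

*Proof.* **Step 1.** We first find $p'\le_np$, with norms at least $N$ from level $n$ on, such that the following holds for each $\eta\in\operatorname{pos}_n(p)$.

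> **(H)** If some $s\le_np'$ has positive norms from level $n$ on and $s\wedge\eta$ essentially decides $\tau$, then $p'\wedge\eta$ essentially decides $\tau$.

We treat the at most $M_n$ possibilities $\eta$ in turn. Each time, we lose at most $1/M_n$ from the lower bound on the norms.

Let $q$ be the current condition, with norms at least $B\ge2$ from level $n$ on. Form $q^h$ by replacing $r_m^q$ with $(r_m^q+k_m^q)/2$ for all $m\ge n$. This lowers these norms by at most $1/M_n$. If there is no $s\le_nq^h$ as in (H), continue with $q^h$. Then (H) will hold vacuously for $\eta$.

Otherwise take such an $s$, and choose $n'\ge n$ so that its norms are at least $B$ from level $n'$ on. For $n\le m<n'$, reset $r_m$ to $r_m^q$ and make the sides indexed by $a_m^s\setminus a_m^q$ singletons. The result $s'$ satisfies $s'\le s$ and $s'\le_nq$. At the modified levels, $a_m^{s'}=a_m^q$ and
$$k_m^{s'}\ge k_m^s>r_m^s\ge(r_m^q+k_m^q)/2 .$$
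So $\operatorname{nor}_m(s')\ge B-1/M_n$ for all $m\ge n$. Also $s'\wedge\eta$ essentially decides $\tau$. Continue with $s'$.

**Step 2.** Put $p_0=p$ and $n_0=n$. Obtain $p_{i+1}$ from $p_i$ by Step 1 at level $n_i$ with bound $N+i$. Here the increasing integers $n_i$ are chosen so that $p_i$ has norms at least $N+i+1$ from level $n_i$ on. Let $q$ be the fusion. Then $q\le_n p$, and $q$ has the required norms.

Call $\eta\in\operatorname{pos}_{n_i}(q)$ *good* if $q\wedge\eta$ essentially decides $\tau$. By (H), we have:

> **(H′)** Such an $\eta$ is good whenever some $s\le_{n_i}q$ has positive norms from level $n_i$ on and $s\wedge\eta$ essentially decides $\tau$.

It suffices to show that every member of $\operatorname{pos}_n(q)$ is good.

For each $i$, shrink the levels $m=n_{i+1}-1,\dots,n_i$ in that order, making goodness of members of $\operatorname{pos}_{n_{i+1}}$ independent of their entry at level $m$. The colours at level $m$ are functions from $\operatorname{pos}_m(q)$ to $2$, so (R2) applies. We get $q^*\le_nq$ with positive norms from level $n$ on. For members of $\operatorname{pos}_{n_{i+1}}(q^*)$, goodness depends only on the entries below $n_i$.

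Suppose $\eta\in\operatorname{pos}_{n_i}(q^*)$ has a good extension in $\operatorname{pos}_{n_{i+1}}(q^*)$. Then all its extensions there are good, so $q^*\wedge\eta$ essentially decides $\tau$. Apply (H′) to the condition that equals $q$ below $n_i$ and $q^*$ from $n_i$ on. It shows that $\eta$ is good. Thus goodness passes downwards.

Now let $\eta_0\in\operatorname{pos}_n(q)$, and choose $t\le q^*\wedge\eta_0$ deciding $\tau$. Take $i$ so large that, from level $n_i$ on, $t$ has positive norms and (2) holds for the pair $t\le q$. Strengthen $t$ by making all its sides below $n_i$ singletons. This selects an extension $\eta\in\operatorname{pos}_{n_i}(q^*)$ of $\eta_0$.

Form $s$ from $t$ by restoring, below $n_i$, the numbers $r_m^q$ and the sides of $q$ on $\operatorname{supp}q$. Then $s\le_{n_i}q$ and $s\wedge\eta\le t$. By (H′), $\eta$ is good. Hence so is $\eta_0$. ∎

By Lemma 4 and fusion, every condition has an extension that essentially decides each of countably many given names. Apply this to the ordinal names in a countable elementary submodel, choosing each term of the fusion sequence inside the model. The fusion forces each such name into a finite set belonging to the model. So the forcing is proper. Being also $\aleph_2$-cc, it preserves all cardinals.

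**Lemma 5.** Let $(W_n)$ be a ground model sequence of finite sets with $|W_n|\le2^{M_n^2}$ for almost all $n$. Let $\tau_n$ be a name for a member of $W_n$. Then densely many $q$ *read $(\tau_n)$ rapidly*: for almost all $n$, every $q\wedge\eta$ with $\eta\in\operatorname{pos}_n(q)$ decides $\tau_n$.

*Proof.* Start with $p$ essentially deciding every $\tau_n$. Thus $\tau_n$ is given by a function on some $\operatorname{pos}_{b(n)}(p)$, with $b(n)\ge n$. Choose $n_0$ such that from $n_0$ on the size bound holds and the norms are at least 1.

For each $N\ge n_0$, shrink the levels of $p$ downwards, from $\max_{n\le N}b(n)$ to $n_0$. At level $m$, make the tuple $(\tau_n:n_0\le n\le\min(m,N))$ independent of the entry at that level. The tuple is already independent of the higher entries. It has at most $2^{M_m^3}$ values, so there are at most $2^{M_m^4}$ functions from $\operatorname{pos}_m(p)$ to its values. Hence (R2) applies. Call the result $q_N$.

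There are finitely many possible boxes at each level, so a subsequence of $(q_N)$ converges levelwise. Its limit is a condition $q\le p$, because each level is shrunk at most once. For each $n\ge n_0$, $q$ agrees below $b(n)$ with some $q_N$, $N\ge n$. Therefore the function giving $\tau_n$, restricted to $\operatorname{pos}_{b(n)}(q)$, depends only on the entries below $n$. ∎

### 5.4 The lower bound $\rho(X_j)\ge\kappa_j$

Since $d_n$ is a power of 2, there are $d_n$ vectors in $\{0,1\}^{d_n}$ any two of which differ in exactly half the places. Take the value tables of the linear functionals on $\mathbb F_2^{\log_2d_n}$. Multiply them by $2^{-M_n}d_n^{-1/2}$ to get points $v_{n,i}$, $i<d_n$, at mutual distance $2^{-M_n}/\sqrt2$. For $n\in A_j$ put
$$U_{n,i}=\{x\in X_j:\|x_n-v_{n,i}\|<2^{-M_n}/8\}.$$
For fixed $n$, these sets have mutual distance greater than $2^{-M_n}/4$. So an arc of length at most $1/4$ meets at most $2^{M_n}$ of them. Every rectifiable arc is a finite union of such arcs. Moreover, for every $g\in\prod_{n\in A_j}d_n$, the set $\limsup_{n\in A_j}U_{n,g(n)}$ is a dense $G_\delta$ in $X_j$.

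Rectifiable arcs are nowhere dense in $X_j$, so countably many have meagre union. It therefore suffices to prove the following.

**Claim.** Let $\aleph_1\le\mu<\kappa_j$. For $\xi<\mu$, let $\varphi_\xi$ name a sequence of sets $\varphi_\xi(n)\subseteq d_n$ of size at most $2^{M_n}$. Then for some $\alpha\in I_j$ it is forced that, for each $\xi$, $g_\alpha(n)\notin\varphi_\xi(n)$ for almost all $n\in A_j$.

*Proof.* Lemma 5 applies to $\tau_{n+1}=\varphi_\xi(n)$, since $d_n\le M_{n+1}$. For each $\xi$, choose a maximal antichain of conditions reading this sequence rapidly. By the $\aleph_2$-cc, the union of all their supports has size at most $\mu$. Choose $\alpha\in I_j$ outside it.

Fix $\xi$. Any condition has an extension $q$ that lies below a member of the $\xi$-th antichain and has $\alpha$ in its support. For all large $n\in A_j$, the coordinate $\alpha$ is active in $q$ at level $n$. For these $n$, the set $\varphi_\xi(n)$ is determined by the generic values at levels at most $n$ in coordinates other than $\alpha$.

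At each such level, write $k_n^q=k+1$ and reduce the other active sides to size $R_n(k)$. This leaves at most $M_nR_n(k)^n=l_n(k)$ possible values of $\varphi_\xi(n)$. By (R1), $c^q(\alpha,n)$ has a subset of size $R_n(k)$ disjoint from all of them. Replace the side by this subset. Shrinking all these levels in this way gives an extension of $q$ that forces the conclusion for $\xi$. ∎

### 5.5 The covers

Let $X$ be either $X_j$, with $A=A_j$, or a cube $[0,1]^d$, with $A=\emptyset$. We code points of $X$ by arrays $z$ of binary digits. For the cube, use ordinary binary expansions. For $X_j$, write
$$x_{n,i}=d_n^{-1/2}\sum_{l>M_n}2^{-l}z(n,i,l)\qquad(n\in A_j,\ i<d_n).$$
In both cases the coding map is continuous and onto.

The digit multiplying $2^{-l}$ has *depth* $l$. Let $z{\restriction}l$ consist of the digits of depth at most $l$. Two facts follow from the definitions.

**(a)** Arrays that agree to depth $l\geq1$ code points at distance at most $Cl2^{-l}$. For $X_j$, the distance is at most $\sum_n\min(2^{-l},2^{-M_n})$.

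**(b)** For large $n$, there are at most $lM_n$ digits of depth at most $l$, provided that either $l\le M_n$, or $l\le M_{n+1}$ and $n\notin A$.

Let $z$ name an array. By (b) and Lemma 5, any condition has an extension $q$ that rapidly reads $(z{\restriction}M_n)_n$.

For each large $n\notin A$, write $k_n^q=k+1$ and $l_n=l_n(k)$. Since $l_n\le M_{n+1}$, each member of $\operatorname{pos}_{n+1}(q)$ determines $z{\restriction}l_n$. Colour each point of $\operatorname{box}_n(q)$ by the resulting function from $\operatorname{pos}_n(q)$ to values of $z{\restriction}l_n$. By (b), there are at most $2^{l_nM_n^2}\le2^{l_n^4}$ colours. Shrink all these levels to make the colourings constant, and call the result $q'$. For all large $n\notin A$ we now have:

- under $q'$, the value of $z{\restriction}l_n$ is determined by the entries below level $n$;
- $|\operatorname{pos}_{n+1}(q')|\le M_nR_n(k)^n=l_n$.

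For large $n$ and $M_n<l\le M_{n+1}$, define $S(l)$ as follows. If $n\notin A$, it is the set of values of $z{\restriction}l$ determined by members of $\operatorname{pos}_{n+1}(q')$. If $n\in A$, use only those members whose entry at level $n$ is the generic one.

Then $q'$ forces $z{\restriction}l\in S(l)$ for all $l$ from some $l_*$ on. Moreover $|S(l)|\le l$, as the three possible cases show.

- If $n\in A$, the entry at level $n$ is fixed, so $|S(l)|\le M_n<l$.
- If $n\notin A$ and $l\le l_n$, that entry is irrelevant, so $|S(l)|\le M_n<l$.
- If $n\notin A$ and $l>l_n$, then $|S(l)|\le l_n<l$.

Let $K_S\subseteq X$ be the set of points coded by arrays $z'$ with $z'{\restriction}l\in S(l)$ for all $l\ge l_*$. It is compact, and $\dim K_S=0$ by (a). By Lemma 2, $K_S$ lies on a $C^\infty$ arc in $X$. If $X$ is a cube, this arc is unknotted. By density, every point of $X$ in the extension lies in some $K_S$.

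It remains to count the sequences $S$. For a cube, $S$ belongs to the ground model, so by CH there are at most $\aleph_1$ of them. Translating the cube by integer vectors proves B(2).

For $X_j$, the sequence $S$ is computed from $(g_\alpha)_{\alpha\in I_j}$ by a ground model sequence of finite tables, each of which refers to finitely many coordinates in $I_j$. In the ground model there are at most $\kappa_j^{\aleph_0}=\kappa_j$ such sequences of tables. So $X_j$ is covered by $\kappa_j$ many $C^\infty$ arcs. Together with §5.4, this proves B(1).

The last assertion of Theorem B follows from A(2) and $\rho(X_j)\le\operatorname{non}(\mathcal M)$. ∎

## 6. Proof of Theorem C

We use three known results.

- **Marstrand [M].** If a Borel set $Y\subseteq\mathbb R^2$ has Hausdorff dimension greater than 1, then $\{a+tb:(a,b)\in Y\}$ has positive measure for almost every $t$.
- **Shelah–Steprāns [SS].** For each $0<r<1$, it is consistent that every set of reals of size $\aleph_1$ is Lebesgue null while some such set is not $\mathcal H^r$-null.
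- **Goto [G, Theorem 2.1].** For each $0<r<1$, the least size of a subset of $2^\omega$ that is not $\mathcal H^r$-null equals the least size $\nu$ of a subset of positive Hausdorff dimension.

The maps $\pi_1$ and $\pi_2$ of §4 are finite-to-one and multiply Hausdorff dimension by 1 and 2 respectively. So we can move between $2^\omega$, the line and the plane.

For $Y\subseteq\mathbb R^2$, let $\Lambda(Y)$ be the union of the lines $\ell_{a,b}=\{(t,a+tb):t\in\mathbb R\}$ with $(a,b)\in Y$.

*If $Y$ is any set with $\dim_HY>1$, then $\Lambda(Y)$ is not null.* Suppose otherwise, and take a null $G_\delta$ set $N\supseteq\Lambda(Y)$. Let $Y'=\{(a,b):\ell_{a,b}\subseteq N\}$. This is a $G_\delta$ set, because containment of the segment over $[-m,m]$ in a given open set is an open condition on $(a,b)$. Since $Y'\supseteq Y$, Marstrand's theorem applies to $Y'$. It shows that almost every vertical section of $N$ has positive measure, contradicting Fubini's theorem.

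*If $\mathcal H^1(Y)=0$, then $\Lambda(Y)$ is null.* Indeed, a parameter set of diameter $\delta$ contributes outer measure at most $C_m\delta$ within the strip $|t|\le m$.

The second statement, applied also with the axes exchanged, shows that fewer than $\nu$ lines have null union. Goto's theorem with $r=3/4$ gives a planar set of size $\nu$ and Hausdorff dimension at least $3/2$. By the first statement, it yields $\nu$ lines with non-null union.

Finally, the Shelah–Steprāns model for $r=3/4$ contains a planar set of size $\aleph_1$ and Hausdorff dimension at least $3/2$. In that model every set of size $\aleph_1$ is null, yet some $\aleph_1$ lines have non-null union. This consistency statement does not use [G]. ∎
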